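\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheoremstyle{stmt}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{stmt}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\pkl}{P_\kappa(\lambda)}
\newcommand{\ikl}{I_{\kappa,\lambda}}
\newcommand{\dt}{[\delta]^{<\theta}}
\newcommand{\ns}{NS_{\kappa,\lambda}^{[\delta]^{<\theta}}}
\newcommand{\tb}{{\overline{\theta}}}
\newcommand{\dkl}[1]{\mathfrak{d}_{\kappa,\lambda}^{#1}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\mathop{\Delta}\limits}
\begin{document}

\begin{center}
{\Large\sc A short computation of the cofinality\\[1ex]
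of normal ideals on $\pkl$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Matet, P\'ean and Shelah determined when $\pkl$ carries a
$\dt$-normal ideal, identified the least one, and expressed its cofinality
as a dominating number. We give short, self-contained proofs of these three
results. The least ideal is generated by functions defined on finite sets
of indices. Its cofinality is then obtained without the existence criteria,
without coding, and by one argument for all $\theta$.
\end{abstract}

{\let\thefootnote\relax\footnotetext{Mathematics Subject Classification:
03E05, 03E55.}}

\section{Introduction}

The least normal ideal on $\pkl$ was identified by Carr [C], following Jech
[J] and Menas [Me]. Abe [A] treated diagonal unions of a prescribed length
$\delta$. Diagonal unions indexed by $\pkl$ itself lead to the strongly
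normal ideals, for which see Matet [M] and Carr, Levinski and Pelletier
[CLP]. Both variants are instances of the $\dt$-normality of Matet, P\'ean
and Shelah [MP\'eS], a case of which was studied independently by
D\v zamonja [D].

The main theorem of [MP\'eS] characterizes the existence of a $\dt$-normal
ideal, describes the least such ideal $\ns$, and states that
\[
\cof\big(\ns|A\big)=\dkl{|P_\tb(\delta)|}
\quad\text{for every }A\in\big(\ns\big)^+.
\]
(The notation is recalled in Section 1.) This formula is a two-cardinal
analogue of Landver's equality $\cof(NS_\kappa)=\mathfrak d_\kappa$ [L]. For
further results when $\delta=\kappa$ and $\theta=2$, see [MRS].

In [MP\'eS] the ideal is generated by functions of a single index
$e\subseteq\delta$. To prove it normal one must represent two indices by
one. This takes cardinal arithmetic when $\theta$ is infinite and a coding
when $\theta$ is finite, and minimality needs a further argument for finite
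$\theta$. The formula thus rests on the case analysis of the existence
problem (Lemmas 2.11--2.17, Proposition 2.18 and Lemma 3.1 there; we
compare with, and quote the numbering of, the 2004 version).

We use instead functions of a \emph{finite set of indices}. Normality is
then immediate, since one more index can be added to a finite set, and
minimality is an induction on the size of that set. Nothing is lost in
computing the cofinality, since an infinite set has as many finite subsets
as elements. The whole proof of the formula consists of Lemmas 1.1, 2.1 and
2.2 and Propositions 2.3 and 5.1.

The tools are classical. Generating the closed unbounded filter by finitary
functions goes back to Kueker [K] and Menas [Me], and iterated diagonal
intersections are used in [C]. Our simplification comes from applying these
devices to the indices $e$ rather than to ordinals. The lower bound in
Proposition 5.1 is the argument of Lemma 9.1 of [MP\'eS]. The chain in Lemma
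3.1 is the one used for Mahlo cardinals in Lemma 2.11 of [MP\'eS], where the
result is credited to [M] (see also Section 2 of [CoLZ]). The coding in
Proposition 4.1 is the familiar reduction to binary functions (cf.\ [Me]).
No result of these papers is assumed.

Section 1 fixes notation, and Section 2 constructs the least ideal. In
Section 3 the existence criteria (Propositions 2.10 and 2.18 of [MP\'eS])
are derived, for uncountable $\kappa$ from a condition on a single subset of
$\kappa$. Section 4 recovers the original description of the least ideal
(Proposition 3.2 of [MP\'eS]). The cofinality (Proposition 9.2 of [MP\'eS])
is computed in Section 5, whose main proposition can be read directly after
Section 2.

\section{Ideals}

{\bf In all that follows, $\kappa$ is a regular infinite cardinal,
$\lambda\ge\kappa$ is a cardinal, $\theta$ is a cardinal with
$2\le\theta\le\kappa$, and $\delta$ is an ordinal with
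$1\le\delta\le\lambda$. We let $\tb=\nu$ if $\theta=\kappa=\nu^+$, and
$\tb=\theta$ otherwise.}

\begin{definition}
$P_\rho(X)$ is the set of subsets of $X$ of size less than $\rho$. For
$a\in\pkl$, let $\widehat a=\{b\in\pkl:a\subseteq b\}$. The subsets of $\pkl$
that are disjoint from some $\widehat a$ form the collection $\ikl$.
\end{definition}

\begin{definition}
An \emph{ideal} is a family $J$ of subsets of $\pkl$, closed under subsets
and under unions of fewer than $\kappa$ members, such that $\ikl\subseteq J$
and $\pkl\notin J$. We write $J^*$ for the dual filter, and $J^+$ for the
family of subsets of $\pkl$ not in $J$. For $A\in J^+$, $J|A$ is the ideal
$\{B\subseteq\pkl:B\cap A\in J\}$. A subfamily of $J$ \emph{generates} $J$ if
each member of $J$ is included in one of its members, and $\cof(J)$ is the
least size of such a subfamily.
\end{definition}

By the regularity of $\kappa$, $\ikl$ is an ideal.

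\begin{definition}
A family $F$ of functions from a set $X$ to $\pkl$ is \emph{dominating} if
for each $g:X\to\pkl$ some $f\in F$ satisfies $g(x)\subseteq f(x)$ for all
$x\in X$. The least size of such an $F$ is $\dkl{|X|}$. The least size of a
cofinal subset of $(P_\rho(\mu),\subseteq)$ is $u(\rho,\mu)$.
\end{definition}

\begin{lemma}\leavevmode
\begin{enumerate}
\item[\rm(0)] If $B$ belongs to an ideal, then $\widehat a-B\neq\emptyset$ for
all $a\in\pkl$.
\item[\rm(1)] If $0<\mu<\kappa$, then $\dkl{\mu}=u(\kappa,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(0): Both $\widehat a$ and $\pkl-B$ lie in the dual filter.

(1): The constant functions with values in a cofinal set form a dominating
family, because $\bigcup\ran(g)\in\pkl$ for each $g:\mu\to\pkl$. Conversely,
the values at $0$ of a dominating family form a cofinal set.
\end{proof}

\section{$\dt$-normality}

\begin{definition}
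Put $E=P_\tb(\delta)$, and $E_a=P_{|a\cap\theta|}(a\cap\delta)$ for
$a\in\pkl$. For $x\in P_\kappa(\delta)$, let $x^\sharp$ be the union of $x$
and the cardinal $\min(\tb,|x|^+)$.
\end{definition}

\begin{lemma}\leavevmode
\begin{enumerate}
\item[\rm(0)] $|a\cap\theta|\le\tb$, and so $E_a\subseteq E$, for all
$a\in\pkl$.
\item[\rm(1)] If $x\in P_\kappa(\delta)$, then $x^\sharp\in\pkl$, and
$P_\tb(x)\subseteq E_a$ for all $a\in\widehat{x^\sharp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(0): The cardinal $|a\cap\theta|$ is at most $\theta$ and less than $\kappa$.

(1): Either $\tb<\kappa$ or $\kappa$ is a limit cardinal, so
$\min(\tb,|x|^+)<\kappa$. If $e\in P_\tb(x)$ and $x^\sharp\subseteq a$, then
$|e|<\min(\tb,|x|^+)\le|a\cap\theta|$.
\end{proof}

\begin{definition}
For sets $X_e\subseteq\pkl$ $(e\in E)$, let
\[
\diag_{e\in E}X_e=\{a\in\pkl:a\in X_e\text{ for all }e\in E_a\}.
\]
An ideal $J$ is \emph{$\dt$-normal} if $\Delta_{e\in E}X_e\in J^*$ whenever
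all $X_e$ lie in $J^*$.
\end{definition}

This is the definition of [MP\'eS], stated for the dual filter. There the
indices range over $P_\theta(\delta)$, but by Lemma 2.1 (0) those outside
$E$ play no role.

\begin{lemma}\leavevmode
\begin{enumerate}
\item[\rm(0)] If $|E|<\kappa$, then every ideal is $\dt$-normal.
\item[\rm(1)] If $\kappa=\omega\le\delta$, then no ideal is $\dt$-normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(0): We have $\bigcap_{e\in E}X_e\subseteq\Delta_{e\in E}X_e$.

(1): Let $X_{\{n\}}=\widehat{\{n+1\}}$ for $n<\omega$, and $X_e=\pkl$ for all
other $e$. A member of $\widehat2\cap\Delta_{e\in E}X_e$ would include
$\omega$, so this set is empty.
\end{proof}

\begin{definition}
For $f:P_\omega(E)\to\pkl$, let
\[
D_f=\{a\in\pkl:f(s)\subseteq a\text{ for all }s\in P_\omega(E_a)\}.
\]
Let $N$ be the family of all subsets of $\pkl$ that are disjoint from some
$D_f$.
\end{definition}

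\begin{proposition}
A $\dt$-normal ideal exists if and only if no $D_f$ is empty. In that case
$N$ is the least $\dt$-normal ideal.
\end{proposition}

\begin{proof}
Suppose that $J$ is $\dt$-normal. For $n<\omega$, define $D_f^n$ like $D_f$,
but using only the sets $s$ with $|s|\le n$. Writing $f_e(s)=f(s\cup\{e\})$,
we have
\[
D_f^0=\widehat{f(\emptyset)}\qquad\text{and}\qquad
D_f^{n+1}=D_f^0\cap\diag_{e\in E}D_{f_e}^n .
\]
By induction on $n$, $D_f^n\in J^*$ for all $f$. Hence
$D_f=\bigcap_{n<\omega}D_f^n\in J^*$. (If $\kappa=\omega$, then $E$ is finite
by Lemma 2.2 (1), and $D_f=D_f^{|E|}$.) So no $D_f$ is empty, and
$N\subseteq J$.

Suppose conversely that no $D_f$ is empty. Each $\widehat b$ is $D_f$ for a
constant $f$. An intersection of fewer than $\kappa$ sets $D_{f_i}$ is $D_f$
for $f(s)=\bigcup_if_i(s)$. Thus $N$ is an ideal. Given functions
$g_e:P_\omega(E)\to\pkl$ for $e\in E$, put
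\[
f(s)=\bigcup\{g_e(t):e\in s\text{ and }t\subseteq s\},
\]
which is a finite union. If $a\in D_f$, $e\in E_a$ and $t\in P_\omega(E_a)$,
then $g_e(t)\subseteq f(t\cup\{e\})\subseteq a$. Hence
$D_f\subseteq\Delta_{e\in E}D_{g_e}$, and $N$ is $\dt$-normal.
\end{proof}

\begin{definition}
The least $\dt$-normal ideal, when there is one, is denoted by $\ns$.
\end{definition}

\section{Existence}

Consider the condition
\[
|P_\tb(\mu)|<\kappa\quad\text{for every cardinal $\mu<\kappa$ with
$\mu\le\delta$.}\tag{$*$}
\]
Equivalently, $|P_\tb(x)|<\kappa$ for all $x\in P_\kappa(\delta)$.

\begin{definition}
$S$ is the set of nonzero limit ordinals $\gamma<\kappa$ such that
$\cf(\gamma)\ge|\gamma\cap\theta|$. For $f:P_\omega(E)\to\pkl$ and
$x\in P_\kappa(\delta)$, let
\[
\overline f(x)=\bigcup\{f(s):s\in P_\omega(P_\tb(x))\}.
\]
\end{definition}

If $(*)$ holds, then $\overline f(x)\in\pkl$.

\begin{lemma}
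Assume $\kappa>\omega$. A $\dt$-normal ideal exists if and only if $(*)$
holds and either $\delta<\kappa$ or $S$ is stationary in $\kappa$.
\end{lemma}

\begin{proof}
Suppose that such an ideal exists. If $(*)$ fails, take
$x\in P_\kappa(\delta)$ and distinct $e_\xi\in P_\tb(x)$ for $\xi<\kappa$. By
normality there is $a\in\widehat{x^\sharp}$ such that $\xi\in a$ whenever
$e_\xi\in E_a$. Lemma 2.1 (1) gives $\kappa\subseteq a$, which is absurd.

Now let $\delta\ge\kappa$, and let $C\subseteq\kappa$ be a closed unbounded
set of nonzero limit ordinals. For $e\in E$, choose $\gamma_e\in C$ above
$\sup(e\cap\kappa)$. By normality there is
$a\in\widehat2\cap\Delta_{e\in E}\widehat{\gamma_e}$. Put
$\gamma=a\cap\kappa$. For each $\alpha\in\gamma$ we have $\{\alpha\}\in E_a$,
so $\alpha\in\gamma_{\{\alpha\}}\subseteq\gamma$. Thus $\gamma$ is a nonempty
union of fewer than $\kappa$ members of $C$, and so $\gamma\in C$. If
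$\cf(\gamma)<|\gamma\cap\theta|$, then some cofinal subset $e$ of $\gamma$
lies in $E_a$, and $\gamma\in\gamma_e\subseteq a\cap\kappa=\gamma$. This is
impossible, so $\gamma\in C\cap S$.

Conversely, assume $(*)$. If $\delta<\kappa$, then $|E|<\kappa$ and Lemma
2.2 (0) applies to $\ikl$. Suppose that $\delta\ge\kappa$ and $S$ is
stationary. By Proposition 2.3 it suffices to find a member of a given $D_f$.
Define $a_\xi\in\pkl$ for $\xi<\kappa$ by $a_0=\emptyset$ and
$a_{\xi+1}=a_\xi\cup\overline f(a_\xi\cap\delta)$, taking unions at limit
stages. For a closed unbounded set of $\gamma<\kappa$ we have
$a_\xi\cap\kappa\subseteq\gamma$ for all $\xi<\gamma$. Pick such a $\gamma$
in $S$. Then $|a_\gamma\cap\theta|\le|\gamma\cap\theta|\le\cf(\gamma)$. So if
$s\in P_\omega(E_{a_\gamma})$, then $|\bigcup s|<\cf(\gamma)$, and
$\bigcup s\subseteq a_\xi\cap\delta$ for some $\xi<\gamma$. It follows that
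$f(s)\subseteq a_{\xi+1}\subseteq a_\gamma$. Hence $a_\gamma\in D_f$.
\end{proof}

\begin{proposition}
A necessary and sufficient condition for the existence of a $\dt$-normal
ideal on $\pkl$ is
\begin{enumerate}
\item[\rm(0)] that $\delta<\omega$, if $\kappa=\omega$;
\item[\rm(1)] that $\kappa$ be Mahlo, if $\delta\ge\kappa=\theta$ and
$\kappa$ is an uncountable limit cardinal;
\item[\rm(2)] that $(*)$ hold, in all other cases.
\end{enumerate}
\end{proposition}

\begin{proof}
(0): By Lemma 2.2.

(1): Here $(*)$ says that $\kappa$ is a strong limit cardinal. The infinite
cardinals below $\kappa$ form a closed unbounded set, and those in $S$ are
exactly the regular ones. Apply Lemma 3.1.

(2): By Lemma 3.1 we need only check that $S$ is stationary if
$\delta\ge\kappa$ and $(*)$ holds. In this case $\tb<\kappa$. There is a
regular infinite $\rho$ with $\tb\le\rho<\kappa$. This is clear unless $\tb$
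is singular, and then K\"onig's theorem gives
$\tb^{\,+}\le\tb^{\,\cf(\tb)}\le|P_\tb(\tb)|<\kappa$. By Lemma 2.1 (0), every
$\gamma<\kappa$ of cofinality $\rho$ lies in $S$.
\end{proof}

\section{$\ns$}

{\bf From now on we assume that a $\dt$-normal ideal exists}, so that
$\ns=N$. We show that $N$ is also generated by functions of one index.

\begin{definition}
Let $\tau=\max(\tb,3)$. For $g:P_\tau(\delta)\to\pkl$, let $C_g$ be the set
of $a\in\pkl$ with $a\cap\tau\ne\emptyset$ such that $g(e)\subseteq a$ for
all $e\in P_{|a\cap\tau|}(a\cap\delta)$.
\end{definition}

Note that $g(\emptyset)\subseteq a$ for every $a\in C_g$.

\begin{proposition}
A subset of $\pkl$ belongs to $\ns$ if and only if it is disjoint from some
$C_g$.
\end{proposition}

\begin{proof}
Given $g$, put $f(s)=2\cup g(\bigcup s)$ if $|\bigcup s|<\tau$, and $f(s)=2$
otherwise. Let $a\in D_f$ and $e\in P_{|a\cap\tau|}(a\cap\delta)$. Then
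$e=\bigcup s$ for some $s\in P_\omega(E_a)$: take $s=\{e\}$ if $\theta$ is
infinite, and $s=\{\{\alpha\}:\alpha\in e\}$ otherwise. Hence
$g(e)\subseteq a$, and $D_f\subseteq C_g$.

Given $f$, we now find $g$ with $C_g\subseteq D_f$. If $\delta$ is finite,
the constant function with value $\bigcup\ran(f)$ will do. Otherwise
$\kappa>\omega$ and $(*)$ holds, by Lemmas 2.2 and 3.1. Since
$f(s)\subseteq\overline f(\bigcup s)$, it is enough to arrange that
$\overline f(\bigcup s)\subseteq a$ whenever $a\in C_g$ and
$s\in P_\omega(E_a)$.

If $\theta$ is infinite, then $\tau=\tb$. Put $g(e)=r\cup\overline f(e)$,
where $r=\tau$ if $\tau<\kappa$, and $r=\omega$ otherwise. For $a\in C_g$,
the cardinals $|a\cap\tau|$ and $|a\cap\theta|$ are equal and infinite. So
$\bigcup s\in P_{|a\cap\tau|}(a\cap\delta)$ for all $s\in P_\omega(E_a)$,
and we are done.

If $\theta$ is finite, fix a one-to-one $c:P_\omega(\delta)\to\delta$. Choose
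$g$ so that for all $x\in P_\omega(\delta)$ and $\alpha<\delta$,
\[
3\cup\{c(\emptyset)\}\subseteq g(\emptyset),\qquad
c(x\cup\{\alpha\})\in g(\{c(x),\alpha\}),\qquad
\overline f(x)\subseteq g(\{c(x)\}).
\]
Only finitely many of these demands concern any one value of $g$, so they can
be met. Let $a\in C_g$. As $3\subseteq a$, we have $g(e)\subseteq a$ for all
$e\in P_3(a\cap\delta)$. By induction on $|x|$, $c(x)\in a$ for every finite
$x\subseteq a\cap\delta$, and therefore $\overline f(x)\subseteq a$. Apply
this to $x=\bigcup s$.
\end{proof}

Since the complements of the sets $\widehat b$ generate $\ikl$, Proposition
4.1 says, in the notation of [MP\'eS], that
$\ns=\nabla^{[\delta]^{<\tau}}\ikl$.

\section{$\cof(\ns|A)$}

\begin{proposition}
If $A\in(\ns)^+$, then $\cof(\ns|A)=\dkl{|P_\tb(\delta)|}$.
\end{proposition}

\begin{proof}
By Proposition 2.3, $\ns=N$, and the sets $\pkl-(A\cap D_f)$ generate $N|A$.
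They grow with $f$, so we may restrict $f$ to a dominating family. Hence
\[
\cof(N|A)\le\dkl{|P_\omega(E)|}=\dkl{|E|}.
\]
For the equality, note that the two exponents are equal if $E$ is infinite,
and use Lemma 1.1 (1) if $E$ is finite.

Conversely, let $\mathcal B$ generate $N|A$. For $B\in\mathcal B$ and
$e\in E$, use Lemma 1.1 (0) to choose $h_B(e)\in\widehat{e^\sharp}-B$. By
Lemma 2.1 (1), $e\in E_{h_B(e)}$. Given $g:E\to\pkl$, the set
$X=\Delta_{e\in E}\widehat{g(e)}$ lies in $N^*$, so $\pkl-X\subseteq B$ for
some $B\in\mathcal B$. For every $e\in E$ we then have $h_B(e)\in X$, and
thus $g(e)\subseteq h_B(e)$. So $\{h_B:B\in\mathcal B\}$ is dominating, and
$\dkl{|E|}\le|\mathcal B|$.
\end{proof}

For $\kappa>\omega$, the proofs of Propositions 2.3 and 5.1 use just one
property of the sets $E_a\subseteq E$: each $e\in E$ belongs to $E_a$ for all
$a$ in some $\widehat b$. They therefore apply to diagonal intersections
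defined by any such family, over any nonempty index set $E$.

We conclude with the other form of the formula given in [MP\'eS] (see
Corollaries 9.3 and 9.4 there).

\begin{corollary}
Let $A\in(\ns)^+$ and $\rho=\max(\tb,\omega)$. Then $\cof(\ns|A)$ equals
$u(\kappa,\lambda)$ if $\delta<\kappa$, and $\dkl{u(\rho,|\delta|)}$ if
$\delta\ge\kappa$.
\end{corollary}

\begin{proof}
By Lemmas 2.2 and 3.1, $(*)$ holds. If $\delta<\kappa$, then $|E|<\kappa$
and Lemma 1.1 (1) applies. If $\delta\ge\kappa$, let $U$ be cofinal in
$P_\rho(\delta)$ and of size $u(\rho,|\delta|)$. As $U$ covers $\delta$,
$|U|\ge\kappa$. As $E\subseteq\bigcup_{x\in U}P_\tb(x)$, $(*)$ gives
$|E|\le|U|\le|P_\rho(\delta)|=|E|$.
\end{proof}

\end{document}
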